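# Certified data-driven reduced models at the rate of the Kolmogorov width with application to high-frequency acoustic scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reduced basis methods with access to the governing equation certify their error and converge at the rate of the Kolmogorov width. For purely data-driven surrogates with many parameters, such as the Galerkin POD-NN, the known guarantees rest instead on the smoothness of the parameter-to-solution map. We prove that, for linear variational problems, snapshots alone suffice for both certification and the width rate. If the equation has $Q$ affine terms, not knowing the operators costs a factor $Q$ in the number of snapshots, and this factor cannot be removed. More precisely, the optimal number of snapshots is governed, for each individual problem, by the width of a lifted solution manifold. The method uses only linear algebra and yields the weights of a tanh network without training.

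We apply the theory to three-dimensional sound-soft scattering with infinitely many shape parameters and deformations of order one. The number of snapshots is polynomial in the wavenumber, whereas polynomial expansions, linear methods, and guarantees based on holomorphy alone require a number exponential in a power of the wavenumber. The residual bound holds even for trapping obstacles.

## 1. Introduction

### 1.1. Motivation

Consider a family of linear variational problems
$$
\mathsf a(u(y),v;y)=\mathsf f(v;y)\qquad\forall v\in X,\tag{1.1}
$$
to be solved for many parameters $y\in\mathbb U$. If the forms are accessible, the reduced basis method is well understood. The residual certifies each answer, and greedy selection of snapshots reproduces algebraic and exponential decay rates of the Kolmogorov widths $d_n$ of the solution manifold [3, 8].

Often the solver is a black box that returns only snapshots $u_h(y)$. The Galerkin POD-NN [11] is designed for this case. It extracts a reduced basis from the snapshots and fits a neural network (NN) to the reduced coefficients. Dölz and Henríquez [9] analyze it for $(\boldsymbol b,p,\varepsilon)$-holomorphic problems and obtain a sampling error of order at best $N^{-1/(2p)}$ from $N$ snapshots. They identify two remaining gaps: the training loss has to be assumed to reflect the true error, and training may stop in a local minimum.

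We ask the question underlying both gaps: *can a method that sees only snapshots have the guarantees of the reduced basis method, and at what price?*

### 1.2. Related work

For holomorphic maps, the optimal sampling rates are $N^{-(1/p-1/2)}$ in $L^2$ and $N^{-(1/p-1)}$ in $L^\infty$, up to logarithms [2]. Generalization bounds on quasi-Monte Carlo points are available under restrictions on the network weights [13, 17]. These results do not benefit from small widths, and their constants deteriorate as the domain of holomorphy shrinks.

For the Helmholtz equation with wavenumber $\kappa$, that domain shrinks like $1/\kappa$ [12, 25]. Hiptmair, Schwab and Spence [12, §1] conclude that robust polynomial surrogates need deformations no larger than a wavelength, and that they fail in the presence of quasi-resonances. They suggest rational surrogates, and leave open how to extend these from one parameter to many.

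For one parameter, minimal rational interpolation [23] provides such a surrogate together with a residual indicator. Its extension in [21] does not guarantee accuracy on the whole parameter domain. Operator inference [19, 22] fits reduced operators to snapshots, and [26] gives probabilistic error estimators for linear dynamical systems. The certificates in [24, 28] require an implementation of the residual. Networks whose size is controlled by the reduced dimension exist by [14], with weights built from the operators. To our knowledge, no method using only snapshots has been shown to attain the width rate for general problems with several parameters.

Several ingredients below have antecedents. Products of parameters and states appear in [19] and in data-driven control [27]. Recovering a function from a Christoffel function on its graph was proposed in [18]. Calling the solver only when a certificate fails is used in [10, 16], and random training sets in [6]. Our counting argument is a multiscale form of the determinant arguments in [1, 8].

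### 1.3. Contributions

We analyze a method that uses only the snapshots, the inner product of $X$, and scalar functions $\theta_q(y)$ in which the forms can be expanded. For holomorphic forms, generic weighted Legendre polynomials suffice.

1. **Certification and width rates.** Every query is answered with relative residual at most $6\tau$. If there are $Q$ functions $\theta_q$ and $d_n\lesssim n^{-r}$, the solver is called $O(Q\tau^{-1/r})$ times in total, for any sequence of queries. Exponential rates are preserved as well. No uniform inf-sup condition is needed (Theorem 3.3, Corollary 3.4).
2. **Optimality.** For every uniformly stable problem, the widths of a lifted manifold bound the number of snapshots from above and from below. The factor $Q$ is necessary (Theorem 3.6, Proposition 3.7).
3. **Rational and neural surrogates.** We construct a rational surrogate in arbitrarily many parameters. For discretized holomorphic problems it attains both optimal exponents, with constants polynomial in the condition number and the dimension. It is realized by a tanh network with explicit weights. We also give a loss that controls the error of every network, however trained (Section 4).
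4. **High-frequency scattering.** For some $\gamma$ independent of $\kappa$, the residual tolerance $\tau$ costs $O(\kappa^3\tau^{-\gamma})$ snapshots, with or without trapping. For star-shaped obstacles, uniform accuracy $\eta$ costs $O(\kappa^3(\kappa/\eta)^\gamma)$ (Theorem 5.2). Proposition 5.4 gives exponential lower bounds for the approaches based on smoothness.

### 1.4. Outline

Section 2 introduces the setting and the method, and Section 3 contains its analysis. Section 4 treats rational surrogates and networks. Section 5 is devoted to scattering, and Section 6 to concluding remarks. Appendix A contains an estimate for widths of tensor products.

## 2. Parametric Problems and Lifted Snapshots

### 2.1. Model problem

Let $X$ be a complex Hilbert space with antidual $X'$. We write (1.1) as $\mathsf A(y)u(y)=\mathsf f(y)$ and assume that each $\mathsf A(y):X\to X'$ is invertible. The function
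$$
\Lambda(y):=\|\mathsf A(y)^{-1}\|
$$
need not be bounded. Set $Z:=\ell^2\otimes(\mathbb C\oplus X)$ with its Hilbert norm.

**Assumption 2.1.** There are *known* real functions $\theta=(\theta_q)_{q=1}^Q$, $Q\le\infty$, with $\|\theta(y)\|_{\ell^2}\le1$, and an *unknown* linear operator $\mathcal A:Z\to X'$ with $\|\mathcal A\|\le1$, such that
$$
\mathsf A(y)v-t\,\mathsf f(y)=\mathcal A\big(\theta(y)\otimes(t,v)\big),\qquad y\in\mathbb U,\ t\in\mathbb C,\ v\in X.
$$

This is the usual affine decomposition $\mathsf A=\sum_q\theta_q\mathsf A_q$, $\mathsf f=\sum_q\theta_q\mathsf f_q$, for which
$$
\|\mathcal A\|^2\le\sum_q\big(\|\mathsf A_q\|^2+\|\mathsf f_q\|^2\big).\tag{2.1}
$$
The normalization is achieved by scaling the equation, which does not change the snapshots. It gives $\|\mathsf A(y)\|\le1\le\Lambda(y)$.

We write $\langle v\rangle:=(1+\|v\|^2)^{1/2}$ and define the relative residual, or backward error,
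$$
\operatorname{res}(y,v):=\frac{\|\mathsf A(y)v-\mathsf f(y)\|}{\langle v\rangle}.
$$
It controls the error through
$$
\|u(y)-v\|\le\Lambda(y)\operatorname{res}(y,v)\,\langle v\rangle.\tag{2.2}
$$

The solver returns $u_h(y)\in X$ with $\operatorname{res}(y,u_h(y))\le\delta$. If $X$ is the Galerkin space and the discrete system is solved exactly, then $\delta=0$. Otherwise $\delta$ collects discretization, quadrature and iteration errors. Truncation of $\theta$ is covered too, since dropping a tail of norm at most $t$ changes every relative residual by at most $t$. Whenever a measure on $\mathbb U$ appears, all maps are assumed measurable.

### 2.2. Parametric holomorphy

Let $\mathbb U=[-1,1]^{\mathbb N}$, let $0<p<1$, and let $\boldsymbol b\in\ell^p$ be positive and nonincreasing. A continuous map from $\mathbb U$ into a Banach space is *$(\boldsymbol b,p,\varepsilon)$-holomorphic with bound $C_\varepsilon$* if the following holds. Whenever $\varrho_j>1$ and $\sum_j(\varrho_j-1)b_j\le\varepsilon$, the map extends holomorphically in each variable to $\{\operatorname{dist}(z_j,[-1,1])<\varrho_j-1\}$, and is bounded by $C_\varepsilon$ on the product of the Bernstein ellipses with parameters $\varrho_j$.

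We use [5, Theorem 2.2 and its proof]. Let $P_q$ be the tensorized Legendre polynomials with supremum norm one. They can be enumerated so that, for a nonincreasing sequence $\omega\in\ell^p$ depending only on $\boldsymbol b,p,\varepsilon$, every such map has a uniformly convergent expansion $\sum_qg_qP_q$ with $\|g_q\|\le C_\varepsilon\omega_q$. Throughout, we set
$$
\sigma:=1/p-1 .
$$

**Lemma 2.2.** *Let $\mathsf A$ and $\mathsf f$ be $(\boldsymbol b,p,\varepsilon)$-holomorphic with bound $C_\varepsilon$. After scaling the equation by a constant depending only on $\boldsymbol b,p,\varepsilon,C_\varepsilon$, Assumption 2.1 holds with $\theta_q=c\,\omega_q^{1-p/2}P_q$. Moreover,*
$$
\sup_y\|(\theta_q(y))_{q>n}\|\lesssim(n+1)^{-\sigma}.\tag{2.3}
$$

*Proof.* Take $c=(\sum_q\omega_q^{2-p})^{-1/2}$. The coefficients with respect to $\theta_q$ are bounded by $c^{-1}C_\varepsilon\omega_q^{p/2}$, so the sum in (2.1) is finite. Since $\omega_q\lesssim q^{-1/p}$,
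$$
\sum_{q>n}\omega_q^{2-p}\le\omega_{n+1}^{2-2p}\sum_q\omega_q^p\lesssim(n+1)^{-2\sigma}.\qquad\square
$$

Only the holomorphy of the *equation* is used. Its domain of holomorphy can be much larger than that of the solution.

### 2.3. Widths and the lifted manifold

For a subset $K$ of the unit ball of a Hilbert space, let $n_K(t)$ be the least dimension of a subspace $W$ with $\sup_{x\in K}\operatorname{dist}(x,W)\le t$. This function inverts the Kolmogorov width and vanishes for $t\ge1$. Put
$$
\mathcal D_K(\rho):=\sum_{k\ge0}n_K(2^{k-1}\rho).
$$
If $n_K(t)\le at^{-\beta}$ with $\beta>0$, then $\mathcal D_K(\rho)\lesssim a\rho^{-\beta}$.

Define the lift and the normalized lifted snapshot by
$$
\Phi(y,v):=\theta(y)\otimes(1,v),\qquad z(y):=\frac{\Phi(y,u_h(y))}{\langle u_h(y)\rangle}.
$$
The normalized solution manifold and the *lifted manifold* are
$$
\mathcal M:=\Big\{\frac{(1,u_h(y))}{\langle u_h(y)\rangle}:y\in\mathbb U\Big\},\qquad\mathcal Z:=\{z(y):y\in\mathbb U\}.
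$$
We assume both are precompact. If $d_n(u_h(\mathbb U))<t$, then $n_{\mathcal M}(t)\le n+1$. Approximating $\mathcal Z$ from spaces $\mathbb C^Q\otimes W$ gives
$$
n_{\mathcal Z}(t)\le Q\,n_{\mathcal M}(t).\tag{2.4}
$$

### 2.4. The data-driven reduced basis method

Fix $0<\rho\le\tau\le1/2$. Given lifted snapshots $z_1,\dots,z_N$, set
$$
H:=\Big(I+\rho^{-2}\sum_{i=1}^Nz_iz_i^*\Big)^{-1},\qquad\|z\|_H^2:=(Hz,z).
$$
We have $0<H\le I$, and $H$ decreases when a snapshot is added. Solving the normal equations shows that
$$
\|z\|_H^2=\min_{\lambda\in\mathbb C^N}\Big(\big\|z-\textstyle\sum_i\lambda_iz_i\big\|^2+\rho^2|\lambda|^2\Big).\tag{2.5}
$$

**Algorithm 1.** Start with no snapshots and $V=\{0\}$. For each query $y$:

1. If some $v\in V$ satisfies $\|\Phi(y,v)\|_H<3\tau\langle v\rangle$, *accept* $y$ and return $v$.
2. Otherwise call the solver, append $z(y)$ to the lifted snapshots, and return $u_h(y)$. If $\operatorname{dist}(u_h(y),V)>\tau\langle u_h(y)\rangle$, also add $u_h(y)$ to $V$.

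Let $J=\dim V$. Step 1 asks whether the Hermitian form $\|\theta(y)\otimes(t,v)\|_H^2$ on $\mathbb C\oplus V$ has an eigenvalue below $9\tau^2$. By (2.5), this form is computable from inner products of snapshots and values of $\theta$. After precomputation, a query costs $O(Q^2J^2+J^3)$ operations, as in the intrusive method with residual estimator. The set of accepted parameters only grows during a run.

## 3. Fully Discrete Analysis of the Data-Driven RB Method

### 3.1. A-posteriori error estimate

The unknown operator $\mathcal A$ nearly annihilates every lifted snapshot. This turns $\|\cdot\|_H$ into an upper bound for the residual.

**Lemma 3.1.** *If $N\delta^2\le\rho^2$, then for all $y\in\mathbb U$, $t\in\mathbb C$ and $v\in X$,*
$$
\|\mathsf A(y)v-t\,\mathsf f(y)\|\le2\,\|\theta(y)\otimes(t,v)\|_H .
$$

*Proof.* We have $\|\mathcal Az_i\|\le\delta$. Hence, for $z\in Z$ and $\lambda\in\mathbb C^N$,
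$$
\|\mathcal Az\|\le\big\|z-\textstyle\sum_i\lambda_iz_i\big\|+\delta\sqrt N\,|\lambda| .
$$
For the minimizer in (2.5), each of the two terms is at most $\|z\|_H$. Take $z=\theta(y)\otimes(t,v)$. $\square$

### 3.2. A-priori bound for the number of snapshots

**Lemma 3.2.** *Let $K$ lie in the unit ball of a Hilbert space, and let $z_1,\dots,z_N\in K$. Let $H_i$ be built from $z_1,\dots,z_i$. If $\|z_i\|_{H_{i-1}}>\tau$ for every $i$, then*
$$
N\le\frac{11\,\mathcal D_K(\rho)}{L},\qquad L:=\log_2(2\tau/\rho)\ge1 .
$$

*Proof.* Let $\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of $\rho^{-2}\sum_iz_iz_i^*$, padded with zeros. The determinant formula for rank-one updates gives
$$
\prod_j(1+\lambda_j)=\prod_{i=1}^N\big(1+\rho^{-2}\|z_i\|^2_{H_{i-1}}\big)\ge(1+\tau^2/\rho^2)^N\ge2^{LN}.
$$

Put $n_k=n_K(2^{k-1}\rho)$. All $z_i$ lie within $2^{k-1}\rho$ of a space of dimension $n_k$. The optimality of the POD therefore implies
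$$
\sum_{j>n_k}\lambda_j\le4^{k-1}N .
$$
In particular, $\sum_{j>n_0}\ln(1+\lambda_j)\le N/4$. For $n_{k+1}<j\le n_k$ we use
$$
\ln(1+\lambda_j)\le(k+1)\ln8+8^{-k-1}\lambda_j .
$$
Summation by parts gives $\sum_k(k+1)(n_k-n_{k+1})=\mathcal D_K(\rho)$. Consequently,
$$
LN\ln2\le\frac N4+\mathcal D_K(\rho)\ln8+N\sum_{k\ge0}\frac{4^k}{8^{k+1}}=\frac N2+\mathcal D_K(\rho)\ln8 .
$$
The claim follows from $L\ge1$ and $\ln8/(\ln2-\tfrac12)<11$. $\square$

**Theorem 3.3.** *Under Assumption 2.1, Algorithm 1 has the following properties.*

1. *For every finite or infinite sequence of queries, the number $N$ of solver calls and the reduced dimension $J$ satisfy*
$$
N\le N_*:=\frac{11\big(\mathcal D_{\mathcal Z}(\rho)+\mathcal D_{\mathcal M}(\rho)\big)}{L},\qquad J\le\frac{11\,\mathcal D_{\mathcal M}(\rho)}{L}.
$$
2. *If $N_*\delta^2\le\rho^2$, the answer $v$ to every query $y$ satisfies*
$$
\operatorname{res}(y,v)\le6\tau,\qquad\|u(y)-v\|\le6\Lambda(y)\,\tau\,\langle v\rangle .
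$$
3. *If one submits a parameter that is not accepted for as long as one exists, then all of $\mathbb U$ is accepted after at most $N_*$ steps.*
4. *After $M$ independent queries from any probability measure $\mu$, the parameters that are not accepted have expected measure at most $N_*/M$.*

*Proof.* We claim that at each solver call
$$
\|z(y)\|_H>\tau\qquad\text{or}\qquad\operatorname{dist}(u_h(y),V)>\tau\langle u_h(y)\rangle .
$$
Suppose both fail, and let $v$ be the orthogonal projection of $u_h(y)$ onto $V$. Then $\|\Phi(y,v)\|_H\le2\tau\langle u_h(y)\rangle$ and $\langle v\rangle^2\ge\frac34\langle u_h(y)\rangle^2$. Since $4/\sqrt3<3$, the query would have been accepted.

Consider the calls of the first kind. Discarding the other snapshots only increases $H$, so Lemma 3.2 applies to this subsequence with $K=\mathcal Z$.

At a call of the second kind, the normalized snapshot in $\mathcal M$ has distance greater than $\tau$ from $\mathbb C\oplus V$. This space contains all earlier normalized snapshots of the second kind. By (2.5), Lemma 3.2 applies with $K=\mathcal M$. These calls are exactly those that enlarge $V$, which proves (1).

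Statement (2) follows from Lemma 3.1 for accepted queries, from $\delta\le\tau$ for the others, and from (2.2). Statement (3) follows from (1).

For (4), the expected number of calls is the sum, over the $M$ queries, of the expected measure of the set not yet accepted. These sets decrease, and the sum is at most $N_*$. $\square$

In (4), increasing $M$ does not increase the bound on solver calls. No global maximization over $\mathbb U$ is required.

**Corollary 3.4.** *Let $Q<\infty$ and $d_n=d_n(u_h(\mathbb U))$.*

1. *If $d_n\le Cn^{-r}$, then $\rho=\tau$ gives $J\lesssim\tau^{-1/r}$ and $N\lesssim Q\,\tau^{-1/r}$.*
2. *The choice $\rho=\tau^2$ always gives*
$$
J\le22\,n_{\mathcal M}(\tau^2/2),\qquad N\le22(Q+1)\,n_{\mathcal M}(\tau^2/2).
$$
*In particular, $d_n\le Ce^{-cn^\alpha}$ implies $N\lesssim Q\log^{1/\alpha}(1/\tau)$.*

*The implied constants depend only on those in the bounds for $d_n$.*

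*Proof.* Use (2.4). For (2), the sum defining $\mathcal D_K(\tau^2)$ has at most $2\log_2(2/\tau)=2L$ nonzero terms. $\square$

Thus the known rates of the intrusive greedy method hold with $n$ replaced by $N/Q$.

**Corollary 3.5.** *Let $\mathsf A,\mathsf f,\theta$ be as in Lemma 2.2. Suppose $n_{\mathcal M}(t)\le at^{-\beta}$ with $0\le\beta\ne1/\sigma$. Then $\rho=\tau$ gives*
$$
N\lesssim a\,\tau^{-\max\{\beta,1/\sigma\}},
$$
*with a constant independent of the inf-sup constants. For a Galerkin space of dimension $N_h$, one may always take $a=N_h+1$ and $\beta=0$.*

*Proof.* By (2.3), $n_{\theta(\mathbb U)}(t)\lesssim t^{-1/\sigma}$. Lemma A.1 gives $n_{\mathcal Z}(t)\lesssim at^{-\max\{\beta,1/\sigma\}}$. Apply Theorem 3.3. $\square$

### 3.3. Optimality

If Algorithm 1 is started with $V=X$, calls of the second kind never occur. When $\Lambda(y)\le\Lambda$ and $\delta=0$, it then reaches relative accuracy $\eta$ on all of $\mathbb U$ with at most $11\,\mathcal D_{\mathcal Z}(\eta/(6\Lambda))$ snapshots. The same widths give a lower bound near every problem.

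**Theorem 3.6.** *Let $\delta=0$, $\sup_y\Lambda(y)\le\Lambda$ and $\eta\le1/2$. Consider any deterministic method that requests snapshots adaptively and returns a map $\hat u:\mathbb U\to X$. Suppose that, for every operator $\mathcal A'$ with $\|\mathcal A'-\mathcal A\|\le1/(2\Lambda)$ and associated solution $u'$, it achieves*
$$
\|u'(y)-\hat u(y)\|\le\eta\langle\hat u(y)\rangle\qquad\forall y\in\mathbb U.
$$
*Then, on the problem $\mathcal A$, it requests at least $n_{\mathcal Z}(12\Lambda\eta)$ snapshots.*

*Proof.* Let $W$ be the span of the lifted snapshots requested for $\mathcal A$. Fix $y$ with $d:=\operatorname{dist}(z(y),W)>0$, and let $w$ be the normalized component of $z(y)$ orthogonal to $W$. For a unit vector $\xi\in X'$, set
$$
\mathcal A':=\mathcal A+\frac1{2\Lambda}(\,\cdot\,,w)\,\xi .
$$
The associated operators $\mathsf A'(\cdot)$ have norm at most $3/2$ and are invertible by a Neumann series.

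Since $\mathcal A'$ vanishes on $W$, both problems have the same snapshots at the requested parameters. The method therefore makes the same requests and returns the same $\hat u$. Hence
$$
\|u(y)-u'(y)\|\le2\eta\langle\hat u(y)\rangle\le4\eta\langle u(y)\rangle .
$$
On the other hand,
$$
\frac{d\,\langle u(y)\rangle}{2\Lambda}=\|\mathcal A'\Phi(y,u(y))\|=\|\mathsf A'(y)(u(y)-u'(y))\|\le\frac32\|u(y)-u'(y)\| .
$$
Thus $d\le12\Lambda\eta$ for every $y$. $\square$

If $n_{\mathcal Z}(t)\asymp t^{-\beta}$ with $\beta>0$, the upper and lower bounds agree up to a factor independent of $\eta$. The next result shows that (2.4) is sharp for every profile of widths.

**Proposition 3.7.** *For every problem with $Q<\infty$ terms, there is a problem with $2Q$ terms and the same $\mathcal M$ whose lifted manifold satisfies $n_{\mathcal Z'}(t)\ge\frac Q2\,n_{\mathcal M}(2t)$.*

*Proof.* Add a parameter $\xi$ in the unit ball of $\mathbb R^Q$, use the functions $(\theta(y),\xi)/\sqrt2$, and let the new operators be zero.

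Suppose $\mathcal Z'$ lies within $t$ of a space of dimension $n$. Projecting onto the last $Q$ blocks gives a space $W$, with $\dim W\le n$, such that $\operatorname{dist}(e_j\otimes x,W)\le\sqrt2\,t$ for all $x\in\mathcal M$ and $j\le Q$.

Some diagonal block $P_{jj}$ of the orthogonal projector onto $W$ has trace at most $n/Q$. Its eigenvectors with eigenvalues above $1/2$ span a space $E$ of dimension at most $2n/Q$. For $x\in\mathcal M$,
$$
\tfrac12\operatorname{dist}(x,E)^2\le((I-P_{jj})x,x)=\operatorname{dist}(e_j\otimes x,W)^2\le2t^2 .\qquad\square
$$

## 4. Rational Surrogates and the Galerkin POD-NN

Fix $\Lambda\ge1$ with $12\Lambda\tau\le1$, and let $\mathbb U_\Lambda$ be the set of accepted parameters with $\Lambda(y)\le\Lambda$. For a uniformly stable problem, Theorem 3.3(3) allows us to take $\mathbb U_\Lambda=\mathbb U$. Throughout this section, $N\delta^2\le\rho^2$ is assumed for the total number $N$ of snapshots.

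### 4.1. A rational surrogate

Choose $Q_0\ge1$ such that $\|(\theta_q(y))_{q>Q_0}\|\le1/(4\Lambda)$ for all $y$, and let $\theta^0$ be the truncation of $\theta$ to its first $Q_0$ entries. Define $\tilde u(y)\in V$ by
$$
\big(H\Phi(y,\tilde u(y)),\ \theta^0(y)\otimes(0,v)\big)=0\qquad\forall v\in V.\tag{4.1}
$$
In an orthonormal basis $\zeta_1,\dots,\zeta_J$ of $V$, this is a linear system $G(y)x=g(y)$ with $\|G\|,|g|\le1$. Its entries are quadratic in $\theta(y)$, so $\tilde u$ is rational in $\theta(y)$. Let $\Pi$ be the orthogonal projector onto $\mathbb C^{Q_0}\otimes(\{0\}\oplus V)$.

**Lemma 4.1.** *Let $y\in\mathbb U_\Lambda$. Then $\operatorname{Re}G(y)\ge(8\Lambda^2)^{-1}I$, and*
$$
\|\tilde u(y)-w\|\le8\Lambda^2\|\Pi H\Phi(y,w)\|\qquad\forall w\in V.\tag{4.2}
$$
*Moreover, writing $u=u(y)$,*
$$
\|u-\tilde u(y)\|\le48\Lambda\tau\langle u\rangle,\qquad\|\Phi(y,u)\|_H\le18\Lambda\tau\langle u\rangle.\tag{4.3}
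$$

*Proof.* For $e\in V$ put $\alpha=\|\theta\otimes(0,e)\|_H$. Lemma 3.1 with $t=0$ gives $\|e\|\le2\Lambda\alpha$. Therefore $\|(\theta-\theta^0)\otimes(0,e)\|_H\le\alpha/2$, and
$$
\operatorname{Re}\big(H(\theta\otimes(0,e)),\theta^0\otimes(0,e)\big)\ge\frac{\alpha^2}2\ge\frac{\|e\|^2}{8\Lambda^2}.
$$
This proves the bound for $G$.

Now take $e=\tilde u-w$. By (4.1), the left side equals $-\operatorname{Re}(H\Phi(y,w),\theta^0\otimes(0,e))$. Bounding it by $\|\Pi H\Phi(y,w)\|\|e\|$ gives (4.2). Bounding it by $\frac32\alpha\|\Phi(y,w)\|_H$ gives
$$
\|\tilde u-w\|\le6\Lambda\|\Phi(y,w)\|_H .
$$

Finally, let $v\in V$ pass the test in Step 1. Then $\|u-v\|\le6\Lambda\tau\langle v\rangle\le\langle v\rangle/2$, so $\langle v\rangle\le2\langle u\rangle$. It follows that
$$
\|u-v\|\le12\Lambda\tau\langle u\rangle,\qquad\|\Phi(y,v)\|_H\le6\tau\langle u\rangle,\qquad\|\tilde u-v\|\le36\Lambda\tau\langle u\rangle .
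$$
The triangle inequality yields (4.3). $\square$

### 4.2. Mean-square error

Random snapshots improve the error in the mean. Let $\mu$ be any probability measure on $\mathbb U_\Lambda$, and draw $y_1,\dots,y_m$ independently from it. Append every $z(y_i)$ to the lifted snapshots. Add $u_h(y_i)$ to $V$ whenever its distance from $V$ exceeds $\tau m^{-1/2}\langle u_h(y_i)\rangle$. By Lemma 3.2, the final dimension is at most
$$
J':=\min\{\dim X,\ J+11\,\mathcal D_{\mathcal M}(\tau m^{-1/2})\}.
$$
Let $H_i,V_i,\tilde u_i$ denote the state after $i$ draws.

**Theorem 4.2.** *If $i$ is chosen uniformly from $\{0,\dots,m-1\}$, independently of the draws, then, with an absolute constant,*
$$
\mathbb E\int\frac{\|u-\tilde u_i\|^2}{\langle u\rangle^2}\,d\mu\lesssim\Lambda^6\tau^2\,\frac{Q_0(J'+1)}m .
$$

*Proof.* On $\mathbb U_\Lambda$ we have $\|u-u_h\|\le\Lambda\delta\langle u_h\rangle$ and $\delta\le\tau/\sqrt m$. Hence $\langle u_h\rangle\asymp\langle u\rangle$, and it suffices to prove the estimate with $u_h$ in place of $u$.

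Write $z_i=z(y_i)$ and $d_i=\operatorname{dist}(u_h(y_i),V_{i-1})/\langle u_h(y_i)\rangle$. By (4.3),
$$
d_i\lesssim\Lambda\tau,\qquad\|z_i\|_{H_{i-1}}\lesssim\Lambda\tau .
$$
Let $\Pi$ be the projector associated with the final space $V_m\supset V_{i-1}$. Apply (4.2) with $w$ the projection of $u_h(y_i)$ onto $V_{i-1}$. This gives
$$
\frac{\|u_h(y_i)-\tilde u_{i-1}(y_i)\|}{\langle u_h(y_i)\rangle}\le d_i+8\Lambda^2\big(\|\Pi H_{i-1}z_i\|+d_i\big).\tag{4.4}
$$
At most $J'$ of the $d_i$ exceed $\tau/\sqrt m$, so $\sum_id_i^2\lesssim\Lambda^2\tau^2(J'+1)$.

The Sherman–Morrison formula reads
$$
H_{i-1}-H_i=\frac{(H_{i-1}z_i)(H_{i-1}z_i)^*}{\rho^2+\|z_i\|^2_{H_{i-1}}}.
$$
Compressing by $\Pi$, taking traces and summing, we obtain
$$
\sum_{i=1}^m\|\Pi H_{i-1}z_i\|^2\lesssim\Lambda^2\tau^2\operatorname{trace}\big(\Pi(H_0-H_m)\Pi\big)\le\Lambda^2\tau^2Q_0J' .
$$
Thus, for every realization, the squares of the left sides of (4.4) sum to $O(\Lambda^6\tau^2Q_0(J'+1))$. Take expectations and use that $y_i$ is independent of $\tilde u_{i-1}$. $\square$

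**Corollary 4.3.** *In the setting of Lemma 2.2, let $\dim X=N_h$, $\delta=0$ and $\sup_y\Lambda(y)\le\Lambda$. For every probability measure $\mu$ and every integer $n\ge(12\Lambda)^{1/\sigma}$, a total of $O(N_hn)$ snapshots yields a surrogate with*
$$
\sup_{\mathbb U}\frac{\|u-\tilde u\|}{\langle u\rangle}\lesssim\Lambda\,n^{-(1/p-1)},\qquad
\Big(\mathbb E\int\frac{\|u-\tilde u\|^2}{\langle u\rangle^2}\,d\mu\Big)^{1/2}\lesssim\Lambda^{3+1/(2\sigma)}\,n^{-(1/p-1/2)} .
$$

*Proof.* Take $\rho=\tau=n^{-\sigma}$ and run Algorithm 1 until all parameters are accepted. By Corollary 3.5, this uses $O(N_hn)$ snapshots. By (2.3), we may take $Q_0\lesssim\Lambda^{1/\sigma}$. Apply (4.3), and Theorem 4.2 with $m=N_hn$. $\square$

Both exponents are the optimal ones for holomorphic maps [2]. Scalar holomorphic maps are contained in this setting as the case $X=\mathbb C$, $\mathsf A=1$.

### 4.3. Network construction and training

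As in [9], a network $\Psi$ with $2J$ real outputs is decoded by
$$
\mathcal R(\Psi)=\sum_{j=1}^J(\Psi_j+\imath\Psi_{J+j})\zeta_j .
$$
We emulate the solution of (4.1) by repeated squaring, following [14]. Here the matrices come from the snapshots.

**Theorem 4.4.** *Let $\mathbb U\subset[-1,1]^{\mathbb N}$ and $0<\eta<1/4$. Let $Q_1\ge Q_0$ satisfy*
$$
\sup_y\|(\theta_q(y))_{q>Q_1}\|\le10^{-3}\Lambda^{-4}\eta .
$$
*Suppose each of $\theta_1,\dots,\theta_{Q_1}$ is a product of at most $k$ real affine functions of $y_1,\dots,y_s$, as Legendre polynomials of total degree at most $k$ are. Then the snapshots determine a tanh network $\Psi:\mathbb R^s\to\mathbb R^{2J}$ with*
$$
\|u(y)-\mathcal R(\Psi)(y)\|\le48\Lambda\tau\langle u(y)\rangle+\eta\qquad\forall y\in\mathbb U_\Lambda .
$$
*Its hidden layers have width $O(kQ_1+Q_1^2+J^3)$, and its depth is $O(\log(2k\Lambda)+\log\log(1/\eta))$.*

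*Proof.* Put $c=(8\Lambda^2)^{-1}$ and $t=10^{-3}\Lambda^{-4}\eta$. Drop the terms with $q>Q_1$ from $G$ and $g$. Each changes by at most $t\le c/2$. The new system satisfies $\|G\|\le1$ and $\operatorname{Re}G\ge\frac c2I$, and its solution differs from the old one by at most $4t/c^2\le\eta/3$.

The matrix $E_0=I-\frac c2G$ satisfies $\|E_0\|^2\le1-c^2/4$. Define
$$
x_0=\tfrac c2g,\qquad x_{l+1}=x_l+E_lx_l,\qquad E_{l+1}=E_l^2 .
$$
Then $x_l=(I-E_0^{2^l})G^{-1}g$. Hence $O(\log(2\Lambda)+\log\log(1/\eta))$ steps give error at most $\eta/3$.

Compute the $\theta_q$ by binary trees of products, then all $\theta_q\theta_{q'}$, and then the iteration, separating real and imaginary parts. This is a circuit of the stated size. Each of its layers forms products of two affine functions of the preceding layer.

Replace each product by four neurons, using the standard finite-difference construction (cf. [7]). With $\psi(t)=\tanh(1+t)+\tanh(1-t)$,
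$$
ab=\frac{\psi(h(a+b))-\psi(h(a-b))}{4h^2\tanh''(1)}+O(h^2)
$$
uniformly on bounded sets. For small $h$, the network differs from the circuit by at most $\eta/3$ on $[-1,1]^s$. Combine these three errors with (4.3). $\square$

One may prefer to train a smaller network. The next estimate replaces the assumption on the training loss in [9] by a proved statement about a different loss.

**Corollary 4.5.** *Let $\mu$ be a probability measure on $\mathbb U_\Lambda$, and set*
$$
\mathcal L(\Psi):=\int\|\Phi(y,\mathcal R(\Psi)(y))\|_H^2\,d\mu(y).
$$
*For every network, with arbitrary architecture and weights,*
$$
\frac1{2\Lambda}\|u-\mathcal R(\Psi)\|_{L^2(\mu;X)}\le\sqrt{\mathcal L(\Psi)}\le\|u-\mathcal R(\Psi)\|_{L^2(\mu;X)}+18\Lambda\tau\|\langle u\rangle\|_{L^2(\mu)} .
$$

*Proof.* Both inequalities hold pointwise, by Lemma 3.1 and (4.3). $\square$

The integrand of $\mathcal L$ can be evaluated at any parameter without a further snapshot.

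## 5. Application: Sound-soft Acoustic Scattering

Corollaries 3.5 and 4.3 apply to the boundary integral discretization of [9] under the hypotheses made there. The holomorphy bounds of the integral operators depend on $\kappa$, however. For estimates explicit in $\kappa$, we use snapshots of the field in a ball around the obstacle.

### 5.1. Parametrized domain deformations

Let $\widehat D\subset\mathbb R^3$ be a smooth bounded open set with connected complement, whose closure lies in the ball $B_R$. For $y\in[-1,1]^{\mathbb N}$, set
$$
r_y=\mathrm{id}+\sum_{j\ge1}y_j\varphi_j,\qquad D_y=r_y(\widehat D),\qquad F_y=Dr_y .
$$

**Assumption 5.1.** The fields $\varphi_j$ are compactly supported in $B_R$ and satisfy $\|D\varphi_j\|_\infty\le b_j$, where $\boldsymbol b\in\ell^p$ and $\sum_jb_j\le1/2$. Moreover, $\sum_j\|\varphi_j\|_{C^{\ell+1}}\le K$ for an integer $\ell\ge1$ with $\ell\ne3\sigma$.

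Each $r_y$ is then a $C^{\ell+1}$ diffeomorphism with uniform bounds, equal to the identity outside $B_R$. The size of the deformations does not depend on $\kappa$.

Let $\kappa\ge1$ and $u^{\rm inc}(x)=e^{\imath\kappa x\cdot d}$ with $|d|=1$. The total field $u_y$ solves the Helmholtz equation outside $D_y$ and vanishes on $\partial D_y$, and $u_y-u^{\rm inc}$ is outgoing. On $\Omega=B_R\setminus\overline{\widehat D}$ we use
$$
X=\{v\in H^1(\Omega):v|_{\partial\widehat D}=0\},\qquad\|v\|^2=\kappa^{-2}\|\nabla v\|_{L^2}^2+\|v\|_{L^2}^2 .
$$
Let $T$ be the outgoing Dirichlet-to-Neumann map on $\partial B_R$. The pullback $u(y)=u_y\circ r_y$ is the unique solution of (1.1) with
$$
\begin{aligned}
\mathsf a(w,v;y)&=\int_\Omega\big(\kappa^{-2}F_y^{-1}F_y^{-\top}\nabla w\cdot\nabla\bar v-w\bar v\big)\det F_y-\kappa^{-2}\int_{\partial B_R}(Tw)\bar v,\\
\mathsf f(v)&=\kappa^{-2}\int_{\partial B_R}(\partial_ru^{\rm inc}-Tu^{\rm inc})\bar v .
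\end{aligned}
$$

We use four known facts.

- **(F1)** The boundary term in $\mathsf a$ is bounded in the above weighted $H^1$ norm, uniformly in $\kappa\ge1$, and $\operatorname{Re}\int_{\partial B_R}(Tv)\bar v\le0$ [20].
- **(F2)** If $w$ is outgoing in $\mathbb R^3$ and $g=(\Delta+\kappa^2)w$ is supported in $\overline{B_R}$, then $\|w\|_{L^2(B_{R+1})}\lesssim\kappa^{-1}\|g\|_{L^2}$. This is the classical free resolvent estimate.
- **(F3)** For an obstacle that is star-shaped with respect to the origin, the inf-sup constant is at least $c(R)/\kappa$ [4].
- **(F4)** For a fixed Lipschitz obstacle with connected complement and any $\nu>0$, the cut-off outgoing Dirichlet resolvent of $-\Delta-\kappa^2$ has $L^2$ operator norm $O(\kappa^{15/2+\nu})$ for all $\kappa\ge1$ outside a set of finite measure [15, Theorem 1.1].

### 5.2. Wavenumber-explicit estimates

We run Algorithm 1 with exact snapshots, $\rho=\tau$, and the functions $\theta$ of Lemma 2.2 for $\varepsilon=1/4$. The method uses $\boldsymbol b$, $p$ and the norm of $X$. It uses neither the fields $\varphi_j$ nor the equation.

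**Theorem 5.2.** *Let Assumption 5.1 hold and put $\gamma=\max\{p/(1-p),\,3/\ell\}$. The following statements hold with constants depending only on $\widehat D,R,\boldsymbol b,p,\ell,K$.*

1. *For every $\kappa\ge1$ and every sequence of queries, all answers have relative residual $O(\tau)$, and*
$$
N\lesssim\kappa^3\tau^{-\gamma},\qquad J\lesssim\kappa^3\tau^{-3/\ell}.
$$
2. *Suppose all $D_y$ are star-shaped with respect to the origin, and let $0<\eta\le1$. The rational surrogate achieves $\sup_y\|u(y)-\tilde u(y)\|\le\eta$ with*
$$
N\lesssim\kappa^3(\kappa/\eta)^\gamma .
$$
3. *For arbitrary obstacles, $N\lesssim\kappa^3(\kappa^{10}/\eta)^\gamma$ snapshots give relative error at most $\eta\le1$ at every query with $\Lambda_\kappa(y)\le\kappa^{10}$. For every Borel probability measure $\mu$,*
$$
\lim_{k\to\infty}\int_k^{k+1}\mu\{y:\Lambda_\kappa(y)>\kappa^{10}\}\,d\kappa=0 .
$$

*Proof.* *Holomorphy of the equation.* On the complex sets associated with $\varepsilon=1/4$ we have $\sum_j|z_j|b_j\le3/4$. Hence $\|F_z^{-1}\|\le4$ and $|\det F_z|\le(7/4)^3$. Together with (F1) and the trace inequality, this shows that $\mathsf A$ and $\mathsf f$ are $(\boldsymbol b,p,1/4)$-holomorphic with a bound independent of $\kappa$.

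*Widths.* All obstacles lie in a ball $B_{R'}$ with $R'<R$. Let $\chi$ be smooth, zero on $B_{R'}$ and one outside $B_R$. The function $\chi(u_y-u^{\rm inc})$ is outgoing, with source $[\Delta,\chi](u_y-u^{\rm inc})$ of $L^2$ norm $O(\kappa\langle u(y)\rangle)$. By (F2),
$$
\|u_y\|_{L^2(B_{R+1}\setminus D_y)}\lesssim\langle u(y)\rangle .
$$
Apply Caccioppoli's inequality to $\Delta u_y=-\kappa^2u_y$, followed by elliptic regularity up to the Dirichlet boundary on a sequence of shrinking balls. Each derivative costs a factor $\kappa$, and the constants are uniform in $y$. After pulling back,
$$
\|u(y)\|_{H^{\ell+1}(\Omega)}\lesssim\kappa^{\ell+1}\langle u(y)\rangle .
$$
No stability estimate for the obstacle has been used.

Extend $u(y)$ boundedly to a periodic $H^{\ell+1}$ function on a cube, and truncate its Fourier series at frequency $\xi\ge\kappa$. This uses a fixed space of dimension $O(\xi^3)$, with relative error
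$$
O\big(\kappa^{\ell+1}(\kappa^{-1}\xi^{-\ell}+\xi^{-\ell-1})\big)=O\big((\kappa/\xi)^\ell\big).
$$
Projecting that space orthogonally onto $X$ does not increase the error. Therefore $n_{\mathcal M}(t)\lesssim\kappa^3t^{-3/\ell}$. Theorem 3.3 and Corollary 3.5 give (1).

*Star-shaped obstacles.* By (F3), $\Lambda(y)\lesssim\kappa$. The outgoing field $u_y-\chi u^{\rm inc}$ solves the variational problem with source $\kappa^{-2}[\Delta,\chi]u^{\rm inc}$, which has norm $O(1/\kappa)$. Thus $\langle u(y)\rangle\lesssim1$. Take $\tau=c\eta/\kappa$ with $c$ small, and apply Theorem 3.3(3) and (4.3). This proves (2).

*Arbitrary obstacles.* The first claim in (3) follows from (1) and (2.2) with $\tau=\eta\kappa^{-10}/6$.

For the second claim, work on the physical domain. By (F1), the form $\mathsf a_+=\mathsf a+2(\cdot,\cdot)_{L^2}$ is coercive with constant one. The solution for a given right-hand side is $w_++w_1$, where $w_+$ solves the problem for $\mathsf a_+$ and $\mathsf a(w_1,\cdot)=2(w_+,\cdot)_{L^2}$. If $\mathsf R$ denotes the cut-off resolvent, then
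$$
\|w_1\|_{L^2}\le2\kappa^2\|\mathsf R\|\,\|w_+\|,\qquad\|w_1\|^2\le2\|w_+\|\|w_1\|_{L^2}+2\|w_1\|_{L^2}^2 .
$$
Hence $\Lambda_\kappa(y)\lesssim1+\kappa^2\|\mathsf R\|$.

By (F4) with $\nu=1/4$, the set $\{\kappa\ge1:\Lambda_\kappa(y)>\kappa^{10}\}$ has finite measure for each $y$. The measure of its intersection with $[k,k+1]$ therefore tends to zero. Fubini's theorem and dominated convergence complete the proof. $\square$

**Remark 5.3.** Exact snapshots are not essential. Suppose each normalized snapshot is perturbed by at most $\delta\le\tau/4$. Its residual is then at most $\delta$. For $t\ge\tau/2$, the numbers $n_{\mathcal M}(t)$ and $n_{\mathcal Z}(t)$ are at most their unperturbed values at $t/2$. Theorem 5.2 therefore persists as long as $N_*\delta^2\le\tau^2$.

### 5.3. Lower bounds for approaches based on smoothness

Let $\mu$ be the uniform product measure, and put
$$
s:=\#\{j:\kappa b_j\ge\pi\}.
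$$
If $b_j\asymp j^{-\vartheta}$, then $s\asymp\kappa^{1/\vartheta}$ for large $\kappa$.

Take $\widehat D=B_1$, $R=4$ and $\varphi_j=c_j\chi_0\,d$ with $|c_j|\le b_j$. Here $\chi_0\in C_c^\infty(B_4)$ equals one on $B_2$ and satisfies $|\nabla\chi_0|\le1$. The obstacles are translated balls, and Theorem 5.2(2) applies uniformly in $(c_j)$.

**Proposition 5.4.** *There is $\eta_0>0$, independent of $\kappa\ge1$, with the following properties.*

1. *Let $S\subset L^2(\mu)$ be a linear space. If, for every choice of $(c_j)$, the solution lies within $\eta_0$ of $S\otimes X$ in $L^2(\mu;X)$, then $\dim S\ge3^s/2$.*
2. *For the single choice $c_j=b_j$, every Legendre expansion with $L^2(\mu;X)$ error at most $\eta_0$ has at least $1.01^s/2$ terms.*
3. *Every deterministic method with uniform error below $e^{-\varepsilon/\pi}$ for all scalar $(\boldsymbol b,p,\varepsilon/\kappa)$-holomorphic functions with bound one needs at least $2^s$ samples.*

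Part (1) covers interpolation and least squares in a prescribed space, kernel methods with prescribed kernel and points, and networks with fixed hidden layers. Part (2) covers adaptive and compressed sensing Legendre methods.

*Proof.* Put $t(y)=\sum_jc_jy_j$ and $\Omega_0=B_2\setminus\overline{B_1}$. Translation invariance gives
$$
u(y)=e^{\imath\kappa t(y)}u(0)\qquad\text{on }\Omega_0 .
$$

Let $\|\cdot\|_0$ be the weighted $H^1$ norm on $\Omega_0$. We first show that $\|u(0)\|_0\ge c_0>0$ uniformly in $\kappa$. Take a smooth $\psi$ that vanishes near $\overline{B_1}$ and equals one outside $B_2$. The function $\psi u_0-u^{\rm inc}$ is outgoing, has a source of norm $O(\kappa\|u(0)\|_0)$, and has modulus one on $B_1$. The claim follows from (F2).

Set $\eta_0=c_0/2$. Approximation to accuracy $\eta_0$ from $S\otimes X$ then forces
$$
\|P_Se^{\imath\kappa t}\|_{L^2(\mu)}^2\ge1/2,\tag{5.1}
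$$
where $P_S$ is the orthogonal projector onto $S$.

(1) Choose $c_j\in\{0,\pm\pi/\kappa\}$ for $j\le s$, and $c_j=0$ otherwise. The resulting $3^s$ exponentials are orthonormal. Summing (5.1) over them gives $\dim S\ge3^s/2$.

(2) Let $L_k$ be the orthonormal Legendre polynomials for $dy/2$. For $k\ge1$, the three-term recurrence gives $\|yL_k\|_2^2\ge1/2$. Hence
$$
2-2\|L_k\|_1=\big\||L_k|-1\big\|_2^2\ge\big(\|yL_k\|_2-\|y\|_2\big)^2\ge(2^{-1/2}-3^{-1/2})^2,
$$
so $\|L_k\|_1\le0.992$. For $x\ge\pi$, the coefficient of $L_0$ in $e^{\imath xy}$ has modulus at most $1/\pi$. Thus every orthonormal tensor Legendre coefficient of $e^{\imath\kappa t}$ has modulus at most $0.992^s$. Apply (5.1).

(3) Suppose the method uses fewer than $2^s$ samples on the zero function. There is a multilinear polynomial $g(y_1,\dots,y_s)$ with $\|g\|_\infty=1$ that vanishes at these points. On every admissible polyellipse, Bernstein's inequality gives
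$$
|g|\le\prod_{j\le s}\varrho_j\le\exp\Big(\sum_{j\le s}(\varrho_j-1)\Big)\le e^{\varepsilon/\pi}.
$$
Both functions $\pm e^{-\varepsilon/\pi}g$ belong to the class, and the method cannot distinguish them. $\square$

## 6. Concluding Remarks

For linear variational problems, snapshots determine an upper bound for the residual. With this bound, a purely data-driven method certifies its answers and attains the rates of the reduced basis method, at a cost described by the widths of the lifted manifold. For scattering, the dependence on the wavenumber becomes polynomial.

The results have the following limits. They concern linear equations and require snapshots of the full state. Turning the indicator into a numerical error bound requires bounds for the norm of $\mathcal A$ and for the inf-sup constant. The estimates count solver calls, and online savings occur only when $J$ is small, as in the intrusive method. We make no claim about gradient descent on the usual mean squared error, and we report no numerical experiments. Wavenumber-explicit bounds from boundary data alone remain open.

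## Appendix A. Auxiliary Results

**Lemma A.1.** *Let $K$ and $K'$ lie in the unit balls of two Hilbert spaces. Suppose $n_K(t)\le at^{-\alpha}$ and $n_{K'}(t)\le a't^{-\beta}$ for $0<t<1$, where $\alpha,\beta\ge0$ and $\alpha\ne\beta$. Then $K''=\{x\otimes x':x\in K,\ x'\in K'\}$ satisfies*
$$
n_{K''}(t)\le C(\alpha,\beta)\,aa'\,t^{-\max\{\alpha,\beta\}}.
$$

*Proof.* By symmetry assume $\alpha>\beta$, and choose $\nu>0$ with $(1+\nu)\beta<\alpha$. Let $W_k$ realize $n_K(2^{-k})$, with $W_0=\{0\}$. Put
$$
E_k=(W_0+\dots+W_{k+1})\ominus(W_0+\dots+W_k).
$$
Then $\dim E_k\le a2^{(k+1)\alpha}$, and every $x\in K$ satisfies
$$
\|P_{E_k}x\|\le2^{-k},\qquad\Big\|x-\sum_{k=0}^mP_{E_k}x\Big\|\le2^{-m-1}.
$$

Choose the least $m$ with $2^{-m}\le t$. Let $E_k'$ realize $n_{K'}(t_k)$, where
$$
t_k=\tfrac12(1-2^{-\nu})\,2^{-(m-k)(1+\nu)} .
$$
The space $\bigoplus_{k\le m}E_k\otimes E_k'$ approximates $K''$ with error at most
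$$
2^{-m-1}+\sum_{k\le m}2^{-k}t_k\le2^{-m}\le t .
$$
Its dimension is at most
$$
Caa'\sum_{k\le m}2^{k\alpha}\,2^{(m-k)(1+\nu)\beta}\lesssim aa'\,2^{m\alpha}\lesssim aa'\,t^{-\alpha}.\qquad\square
$$
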